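\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Automata for algebraic series modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

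\begin{document}

\begin{abstract}
We show that the coefficients modulo $p^\alpha$ of any algebraic power series over $\Z_p$, of degree $d$ and genus $g$, are produced by an automaton with $O(p^{(g+d+1)\alpha})$ states. For every $p$ we then give series of arbitrarily large degree and genus whose minimal automata have exactly this order of magnitude. In terms of the height $h$, the exponent is at most $h(d-1)+2$, and this is optimal when $d\geq 4$ is a power of $p$ and $h\geq\max(3,p-1)$. This improves the exponent $(h+1)d+1$ obtained by Shvets for Furstenberg series.
\end{abstract}

\maketitle

\section*{Introduction}

Since Christol's theorem \cite{ch1}, finite automata have been a standard way to describe the coefficients of algebraic series. Let $F=\sum a(n)x^n\in\Z_p[[x]]$ be algebraic over $\Q_p(x)$. Its \emph{height} $h$ and \emph{degree} $d$ are the degrees in $x$ and $y$ of its irreducible equation $P(x,y)=0$, and its \emph{genus} $g$ is the genus of $\Q_p(x,F)$. Christol \cite{ch2} and Denef and Lipshitz \cite{dl} proved that $a(n)\bmod p^\alpha$ can be computed by a finite automaton reading the base $p$ digits of $n$. When the least significant digit is read first, the minimal number of states is the size of the $p$-kernel,
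$$K_\alpha(F)=\#\left\{\big(a(p^kn+w)\bmod p^\alpha\big)_{n\geq0}\ :\ k\geq0,\ 0\leq w<p^k\right\}.$$
For series over $\F_p$, Bridy \cite{br}, following an idea of Speyer, bounded the number of states by
$$(1+o(1))\,p^{h+d+g-1}.$$
We are concerned with the corresponding problem modulo $p^\alpha$: how fast can $K_\alpha(F)$ grow with $\alpha$, in terms of the invariants of $F$? We prove that
$$K_\alpha(F)=O\big(p^{(g+d+1)\alpha}\big)$$
for every algebraic $F$ (theorem \ref{upper}), and that for every $p$ this order is attained by series of arbitrarily large degree and genus (theorem \ref{lower}). In contrast with the situation modulo $p$, the height does not appear in the exponent.

\medskip

We regard the states as differential forms. The $p$-adic valuation of the coefficients defines a curve $C$ over $\F_p$, and $x\mapsto x^p$ defines a lift of its Frobenius, which may have poles at finitely many points. The transitions of the automaton are twists of the trace of this lift. The pole orders of the states grow with $\alpha$, but their polar parts are essentially exact. Modulo exact forms, we can replace the given lift by one which is regular at the point under study. A state is then specified by three data: the local classes of its polar parts, which take $O(p^\alpha)$ values; the last $\alpha$ digits read; and an element of a group of order at most $p^{(g+d-1)\alpha}$.

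\medskip

Rational functions already show why the height disappears. Suppose that $a(n)=\sum_{i=1}^h\rho_i\xi_i^{n}$, where the $\rho_i$ are integers and the $\xi_i$ are units in an unramified extension of $\Q_p$. Then $a(p^kn+w)=\sum\rho_i\xi_i^w(\xi_i^{p^k})^n$. For $k\geq\alpha$ the $\xi_i^{p^k}$ are congruent to roots of unity modulo $p^\alpha$. The vector $(\xi_1^w,\dots,\xi_h^w)$ has $h$ coordinates, but it moves in a cyclic group of order $O(p^\alpha)$. In general the polar parts behave like this vector.

\medskip

For the lower bound, we must show that the three data can vary independently. We do so on lifts of ordinary Artin--Schreier curves. There the transitions generate a compact group, which we show to contain all the translations of a lattice of rank $g+d-1$, and a cup product detects the last digits.

\medskip

We now compare with earlier results. These concern mainly \emph{Furstenberg series}, for which $P\in\Z_p[x,y]$, $F(0)=0$ and $P_y(0,0)$ is a unit. The construction of \cite{dl} gives a bound doubly exponential in $\alpha$. Rowland and Yassawi \cite{ry} lowered it to about $p^{\alpha^3hd/3}$, and observed that computations suggest this is not sharp; see also the question raised by Straub in \cite[Example 2.7]{st}. Recently Shvets \cite{sh} obtained an exponent linear in $\alpha$ for diagonals of rational functions. For Furstenberg series his bound is
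$$K_\alpha(F)\leq p^{((h+1)d+1)\alpha-1}+\frac{p^\alpha-1}{p-1}.$$
He also found the exact exponent, namely $3$, for a family with $p=h=d=2$. Since $g\leq(h-1)(d-1)$, our exponent is at most $h(d-1)+2$. It is smaller than his by at least $h+d-1$, it requires no hypothesis on $P$, and it is the best possible when $d\geq4$ is a power of $p$ and $h\geq\max(3,p-1)$. We do not determine the best exponent for the other pairs $(h,d)$. Our constants depend on $F$ and $p$ and are not made explicit, so the improvement concerns the growth in $\alpha$.

Two counting arguments are taken from \cite{sh}. The first is that, once the last $\alpha$ digits are fixed, each $p$-adic digit of a state costs only a bounded factor. The second is the use of the Cauchy--Schwarz inequality over the possible last digits. The modules of section 2 play the role of the Dwork crystals of Beukers and Vlasenko \cite{bv}.

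\medskip

In section 1 we define the curve $C$ and compare two lifts of Frobenius at each of its points. Section 2 contains the two estimates behind the upper bound (propositions \ref{image} and \ref{classes}). In section 3 we introduce the extremal series and study them modulo $p$, and in section 4 we study them $p$-adically. The bounds are stated and proved in section 5.

\bigskip

\centerline{\sc Notations}

\medskip

Implied constants may depend on $F$ and $p$, but never on $\alpha$. A bar denotes reduction modulo $p$. Let $\cE$ be the $p$-adic completion of $\Z_p((x))$. On $\cE$ we set
$$\sigma\Big(\sum c_nx^n\Big)=\sum c_nx^{pn},\qquad \psi\Big(\sum c_nx^n\Big)=\sum c_{pn}x^n,\qquad\theta=x\frac{d}{dx}.$$
For $k\geq0$ and $0\leq w<p^k$, put
$$\Lambda_{k,w}f=\psi^k(x^{-w}f),\qquad\Lambda^*_{k,w}f=\psi^k(x^{w}f),$$
and write $\Lambda_r=\Lambda_{1,r}$, $\Lambda_r^*=\Lambda^*_{1,r}$. We have
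$$\psi(\sigma(f)f')=f\psi(f'),\qquad \Lambda_{j,z}\Lambda_{k,w}=\Lambda_{j+k,\,w+p^kz},$$
and the same composition rule for $\Lambda^*$. The operators $\psi$, $\Lambda$, $\Lambda^*$ act on differential forms through the identification of $f$ with $f\,dx/x$. With $\omega_F=F\,dx/x$, the number $K_\alpha(F)$ counts the forms $\Lambda_{k,w}\omega_F$ modulo $p^\alpha$.

\section{Lifts of Frobenius on the residual curve}

The ring $R=\Q_p(x,F)\cap\cE$ is a discrete valuation ring with uniformizer $p$. Its residue field $\kappa\subset\F_p((x))$ has degree $\bar d\leq d$ over $\F_p(x)$. The extension is separable since $x\notin\kappa^p$, and $\F_p$ is algebraically closed in $\kappa$.

\medskip

\noindent{\bf Definition.} The \emph{residual curve} of $F$ is the smooth projective curve $C$ over $\F_p$ with function field $\kappa$.

\medskip

The genus of a function field does not increase under constant reduction \cite{ma}, so the genus $\bar g$ of $C$ is at most $g$. Let $D_0$ and $D_\infty$ be the divisors of zeros and poles of $x$ on $C$, and put
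$$V=H^0(C,\Omega^1(D_0)),\qquad N=\dim V=\bar g+\bar d-1.$$

Let $\cO\subset\cE$ be the completion of $R$, and $\Omega=\cO\,dx/x$. The ring $\cO$ is finite \'etale over the completion of $\Z_p[x]_{(p)}$. It is therefore stable under $\theta$, and under $\sigma$ by Hensel's lemma. From $\kappa=\bigoplus_{r=0}^{p-1}x^r\kappa^p$ we get $\cO=\bigoplus x^r\sigma(\cO)$, so $\cO$ is stable under $\psi$.

\medskip

Let $t$ be a closed point of $C$. Denote by $W_t$ the ring of Witt vectors of its residue field $k(t)$, by $\varphi$ the Frobenius of $W_t$, and by $\cO_t$ the $p$-adic completion of $W_t((T))$. A uniformizer at $t$ gives an embedding $\kappa\subset k(t)((T))$, in which $x=T^e\bar u$ with $e\in\Z$ and $\bar u$ a unit. Choose a lift $u\in W_t[[T]]^\times$. There is a unique embedding $\cO\subset\cO_t$ which lifts the previous one and sends $x$ to $T^eu$. As $x$ is separating, $dx/dT$ is a unit of $\cO_t$. We put $\Omega_t=\cO_t\,dT=\cO_t\,dx/x$, and let $\Res_t:\Omega_t\to W_t$ be the coefficient of $dT/T$. A form is \emph{regular at $t$} if it lies in $W_t[[T]]\,dT$.

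There are two lifts of Frobenius on $\cO_t$, both equal to $\varphi$ on $W_t$. The first, $\sigma_T$, sends $T$ to $T^p$. We attach to it the operator
$$\psi_T\Big(\sum c_jT^j\frac{dT}{T}\Big)=\sum\varphi^{-1}(c_{pj})T^j\frac{dT}T .$$
The second is given by Taylor's formula
$$\sigma(f)=\sum_{j\geq0}(p\delta)^j\sigma_T(\partial^{[j]}f),\qquad\partial^{[j]}=\frac1{j!}\frac{d^j}{dT^j},$$
where $\delta\in\cO_t$ is determined by the condition $\sigma(x)=x^p$. This condition can be solved by successive approximations, because $dx/dT$ is a unit. By uniqueness in Hensel's lemma, this lift extends $\sigma:\cO\to\cO$. Again $\cO_t=\bigoplus x^r\sigma(\cO_t)$, and we extend $\psi$ to $\cO_t$ and $\Omega_t$ by $\psi(\sum x^r\sigma(f_r))=f_0$.

Finally we set
$$L_t=T^{\nu}W_t[[T]]\,\frac{dT}T,\qquad \nu=1-\max(e,0).$$
Modulo $p$, these are the local conditions which define $V$. The next lemma rests on the usual homotopy between two lifts of Frobenius (cf. \cite{mw}).

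\begin{lemma}\label{local}
i) Both $\psi$ and $\psi_T$ send $d\cO_t$ into $p\,d\cO_t$.

ii) For $\omega\in\Omega_t$ we have $\psi\omega\equiv\psi_T\omega\pmod{p\,d\cO_t}$. In particular $\Res_t\psi\omega=\varphi^{-1}\Res_t\omega$, and $\psi$ reduces to the Cartier operator.

iii) For $n\geq0$ and $0\leq w<p^k$, we have $\psi^k(x^{-w-p^kn}L_t)\subset x^{-n}L_t+p\,d\cO_t$.
\end{lemma}

\begin{proof}
The first assertion is clear for $\psi_T$. For $\psi$ it follows from
$$\theta(x^r\sigma(f))=x^r\sigma((r+p\theta)f).$$
Since $r+p\theta$ is invertible for $0<r<p$, the same formula shows that
\begin{equation}\label{decomp}
\omega=p^{-1}\sigma^*(\psi\omega)+d\Phi,\qquad\Phi\in\bigoplus_{r=1}^{p-1}x^r\sigma(\cO_t),
\end{equation}
with $\Phi\in\cO$ if $\omega\in\Omega$. For $\eta=f\,dT$, termwise differentiation gives
\begin{equation}\label{homotopy}
\sigma^*\eta=\sigma_T^*\eta+p\,dH(\eta),\qquad H(\eta)=\sum_{j\geq1}\frac{p^{j-1}}{j}\,\delta^j\sigma_T(\partial^{[j-1]}f)\in\cO_t.
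\end{equation}
Take $\eta=\psi\omega$. Then $\omega\equiv p^{-1}\sigma_T^*\eta$ modulo $d\cO_t$, and $\psi_T(p^{-1}\sigma_T^*\eta)=\eta$. With i), this gives ii).

For iii), it is now enough to see that $\psi_T(x^{-r-pn}L_t)\subset x^{-n}L_t$ for $0\leq r<p$. This follows from the inequality $\nu-er>p(\nu-1)$, which holds for either sign of $e$.
\end{proof}

We also need to know that the pole orders of $\omega_F$ grow at most linearly with the precision.

\begin{proposition}\label{poles}
There are a finite set $S$ of closed points and an integer $c\geq1$ such that $\omega_F\in L_t$ for $t\notin S$, and for $t\in S$
$$\omega_F=\sum_{j\geq0}p^j\omega_j,\qquad\omega_j\in T^{-c(j+1)}L_t.$$
\end{proposition}

\begin{proof}
The ring $R$ is a localization of a finite $\Z_p[x]_{(p)}$-algebra, and it is flat and unramified over $\Z_p[x]_{(p)}$. By the local structure of \'etale algebras \cite[18.4.6]{ega}, there are $z\in R$ and $Q,G_1,G_2\in\Z_p[x,Z]$ such that $Q(x,z)=0$, the elements $Q_Z(x,z)$ and $G_2(x,z)$ are units of $R$, and $F=G_1(x,z)/G_2(x,z)$.

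Let $S$ consist of the zeros and poles of $x$, the poles of $\bar z$, and the zeros of the reductions of these two units. For $t\notin S$, Hensel's lemma gives $z\in W_t[[T]]$, and then $\omega_F$ is regular at $t$.

For any $t$, let $\cO_t^\dagger$ be the ring of the sums $\sum_{j\geq 0}p^jT^{-c(j+1)}f_j$, with $f_j\in W_t[[T]]$ and $c$ arbitrary. It is a henselian discrete valuation ring with completion $\cO_t$ \cite[Proposition 2.2]{mat}. It contains $x$, hence $z$, hence $F$. This gives the expansion at the points of $S$.
\end{proof}

\section{Forms with exact polar parts}

\noindent{\bf Definition.} For $\alpha\geq0$, let $M_\alpha$ be the group of the forms $\omega\in\Omega$ such that
$$x^{-n}\omega\in x^{-n}L_t+d\cO_t+p^\alpha\Omega_t\qquad\text{for all $t$ and all $n\geq0$.}$$
Let $M'_\alpha\subset M_\alpha$ be defined in the same way, with $p\,d\cO_t$ in place of $d\cO_t$.

\begin{lemma}\label{contract}
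Let $\alpha\geq1$. We have $\Lambda_rM_\alpha\subset M'_\alpha$ for $0\leq r<p$. Reduction modulo $p$ sends $M'_\alpha$ into $V$, with kernel $pM_{\alpha-1}$.
\end{lemma}

\begin{proof}
Since $x^{-n}\Lambda_r\omega=\psi(x^{-r-pn}\omega)$, the inclusion follows from lemma \ref{local}. The conditions for $n=0$ show that $M'_\alpha$ reduces into $V$. Suppose that $p\eta\in M'_\alpha$, and write $x^{-n}p\eta=\lambda+p\,df+p^\alpha\eta'$ with $\lambda\in x^{-n}L_t$. Then $\lambda\in x^{-n}L_t\cap p\Omega_t=p\,x^{-n}L_t$. Dividing by $p$ gives $\eta\in M_{\alpha-1}$. The converse is clear.
\end{proof}

This lets us apply the counting principle of \cite{sh} with the space $V$.

\begin{proposition}\label{image}
For $0\leq w<p^\alpha$, the image of $\Lambda_{\alpha,w}M_\alpha$ in $\Omega/p^\alpha\Omega$ has at most $p^{N\alpha}$ elements.
\end{proposition}

\begin{proof}
This is trivial for $\alpha=0$. For $\alpha\geq1$, write $\Lambda_{\alpha,w}=\Lambda_{\alpha-1,z}\Lambda_r$. By lemma \ref{contract}, $\Lambda_rM_\alpha$ meets at most $p^N$ cosets of $pM_{\alpha-1}$. By induction, the image of each coset under $\Lambda_{\alpha-1,z}$ has at most $p^{N(\alpha-1)}$ elements modulo $p^\alpha$.
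\end{proof}

The form $\omega_F$ need not lie in $M_\alpha$. The next estimate accounts for all its poles at once, and it is the reason why the height does not enter the exponent.

\begin{proposition}\label{classes}
The forms $\Lambda_{k,w}\omega_F$, for $k\geq0$ and $0\leq w<p^k$, fall into $O(p^\alpha)$ classes modulo $M_\alpha$.
\end{proposition}

\begin{proof}
Take $S$ and $c$ as in proposition \ref{poles}; we may assume $c=p^\mu$. Let $s$ be a common multiple of the degrees of the points of $S$, and set
$$\alpha'=\alpha+\mu,\qquad\Pi=(p^s-1)p^{\alpha'}.$$
There are fewer than $p^{\alpha'}$ pairs $(k,w)$ with $k<\alpha'$, so we assume $k\geq\alpha'$. We must count the possible families, indexed by $t$ and $n$, of the classes
\begin{equation}\label{class}
x^{-n}\Lambda_{k,w}\omega_F=\psi^k(x^{-w-p^kn}\omega_F)\quad\bmod\ x^{-n}L_t+d\cO_t+p^\alpha\Omega_t.
\end{equation}
For $t\notin S$ they vanish, by lemma \ref{local}. Fix $t\in S$, where $x=T^eu$.

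We first show that
\begin{equation}\label{period}
(u^\Pi-1)\,\omega_F\in L_t+p^\alpha\Omega_t.
\end{equation}
We have $u^{p^s-1}\equiv1+Tf\pmod p$ for some $f\in W_t[[T]]$, so $u^\Pi\equiv(1+Tf)^{p^{\alpha'}}\pmod{p^\alpha}$. Consider a term $\binom{p^{\alpha'}}{i}(Tf)^ip^j\omega_j$ with $1\leq i\leq p^{\alpha'}$. If $i\geq c(j+1)$, it lies in $L_t$. Otherwise $i<p^{\mu+j}$, and its valuation is at least $\alpha'-\ord_pi+j>\alpha$. This proves \eqref{period}.

Let $J=\{\nu-c\alpha,\dots,\nu-1\}$. We can now write
$$u^{-m}\omega_F\equiv\sum_{j\in J}c_j(m)\,T^j\frac{dT}T\pmod{L_t+p^\alpha\Omega_t},$$
where $c_j(m)\in W_t/p^\alpha$ depends only on $m$ modulo $\Pi$. Put $m=w+p^kn$. By lemma \ref{local}, the class \eqref{class} is that of
$$\sum_{j\in J}\psi_T^k\Big(c_j(m)\,T^{j-em}\frac{dT}{T}\Big).$$
The term of index $j$ vanishes unless $j\equiv ew\pmod{p^k}$. As $J$ consists of fewer than $p^{\alpha'}$ consecutive integers, there is at most one such $j$, and if it exists it is determined by $w$ modulo $p^{\alpha'}$. If there is none, we set $i_t=\infty$, and the class is zero for all $n$. Otherwise we write $ew=j+p^ki_t$, so that $|i_t|\leq|e|+|\nu|+1$. The class is then that of
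$$\varphi^{-k}\big(c_j(w+p^kn)\big)\,T^{-i_t-en}\frac{dT}T.$$

For $k\geq\alpha'$, both $\varphi^{-k}$ and $p^k\bmod\Pi$ depend only on $k$ modulo $s$. Thus the whole family \eqref{class} is determined by $w\bmod\Pi$, $k\bmod s$ and $(i_t)_{t\in S}$. These data take $O(p^\alpha)$ values.
\end{proof}

\section{Artin--Schreier curves}

In this section and the next one, $q\geq4$ is a power of $p$ and $h\geq\max(3,p-1)$. We fix monic polynomials $A,B\in\Z[x]$, of degrees $h-1$ and $h$, such that

i) $\bar B$ is irreducible over $\F_p$;

ii) $\bar A$ is the minimal polynomial of a generator of $\F_{p^{h-1}}^\times$;

iii) $|A(0)|>1$, so that no root of $A$ is a root of unity.

\noindent We define $y\in x\Z_p[[x]]$ and $F$ by
\begin{equation}\label{family}
y^q-y=\frac{xA(x)}{B(x)},\qquad F=\frac{y}{1-y}.
\end{equation}

The first equation defines a curve $\cC\subset\PP^1\times\PP^1$ over $\Z_p$, of bidegree $(h,q)$. Modulo $p$, the map $y\mapsto y^q-y$ is \'etale away from $\infty$, and $xA/B$ is \'etale above $\infty$. Hence $\cC$ is smooth over $\Z_p$, with geometrically connected fibres of genus $(h-1)(q-1)$. Its special fibre is the residual curve $C$, and $N=h(q-1)$. The series $F$ is a Furstenberg series of height $h$ and degree $q$, with equation
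$$B(x)\big(F^q-F(1+F)^{q-1}\big)=xA(x)(1+F)^q.$$

The map $x$ is \'etale on $C$ except at the closed point $\fo$ where $y=\infty$. There $\bar B$ has order $q$, and $dx$ has order $2q-2$. On $\cC$, the function $F$ has simple poles along the section $(x,y)=(0,1)$ and along the divisor $\{A(x)=0,\ y=1\}$, and no other pole. We denote by $\fa$ this last divisor, and also its closed point.

At each $t$ we choose $T$ so that $W_t[[T]]$ is the completed local ring of $\cC$, and we take $u=x/T^e$. In particular we take $T=x$ on $D_0$, $T=1/x$ on $D_\infty$, $T=1/y$ at $\fo$, and $T=x-\xi$ at $\fa$, where $\xi\in W_\fa$ is a root of $A$. On $D_0$ and $D_\infty$ we then have $\sigma=\sigma_T$ and $\psi=\psi_T$.

\medskip

For the rest of this section we work modulo $p$. Put
$$V^*=H^0(C,\Omega^1(D_\infty)),\qquad\wt V=H^0(C,\Omega^1(D_0+\fa)).$$
The $\Lambda_r$ preserve $V$ and $\wt V$, and the $\Lambda_r^*$ preserve $V^*$. The residue at $\fa$ identifies $\wt V/V$ with $k(\fa)$, on which $\Lambda_r$ acts by $z\mapsto(\bar\xi^{-r}z)^{1/p}$. Over $\overline\F_p$ the cover $x$ is Galois, with group $G=\F_q$ acting by translation of $y$.

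\begin{lemma}\label{bij}
The $\Lambda_r$ are bijective on $V$ and $\wt V$, and the $\Lambda_r^*$ are bijective on $V^*$. The eigenvalues of $\Lambda_1^{-1}\Lambda_0$ on $V$ are roots of $\bar B$.
\end{lemma}

\begin{proof}
Extend the scalars to $\overline\F_p$, and extend $\psi$ as the Cartier operator, which is $p^{-1}$-linear and commutes with $G$. From the orders at $\fo$, the $G$-invariants of $V$ and of $V^*$ have the respective bases
$$\varepsilon_b=\frac{1}{1-x/b}\,\frac{dx}x,\qquad\varepsilon_b^*=\frac1{1-b/x}\,\frac{dx}x\qquad(\bar B(b)=0).$$
We have $\Lambda_r\varepsilon_b=b^{-r/p}\varepsilon_b$ and $\Lambda_r^*\varepsilon^*_b=b^{r/p}\varepsilon_b^*$, and therefore $\Lambda_1^{-1}\Lambda_0\varepsilon_b=b\,\varepsilon_b$. As $G$ is a $p$-group, every nonzero $G$-stable subspace contains a nonzero invariant. Apply this to the kernels of $\Lambda_r$ and $\Lambda_r^*$, and then to the eigenspaces of the linear map $\Lambda_1^{-1}\Lambda_0$. The assertion on $\wt V$ follows from the action on $\wt V/V$.
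\end{proof}

\begin{lemma}\label{cyclic}
Let $Y\subset\wt V$ be a subspace stable under all the $\Lambda_r$. If $Y\not\subset V$, then $V\subset Y$.
\end{lemma}

\begin{proof}
Regard the elements of $Y$ as functions, and let $Y'$ be their span over $\F_p(x)$. The identity $f=\sum x^r(\Lambda_rf)^p$ shows that $Y'$ lies in the span of the $p$-th powers of its elements. That span has dimension at most $\dim Y'$, so it equals $Y'$. Thus $Y'$ is stable under $f\mapsto f^p$.

Take $f\in Y\setminus V$. It has a pole at exactly one of the $q$ geometric points above $x=\bar\xi$, so its $q$ conjugates under $G$ are linearly independent over $\F_p$. Their Moore determinant $\det(\gamma(f)^{p^i})_{\gamma\in G,\,0\leq i<q}$ is therefore nonzero. Hence $f,f^p,\dots,f^{p^{q-1}}$ are independent over $\F_p(x)$, and $Y'=\kappa$.

Choose a basis $f_1,\dots,f_q\in Y$ of $\kappa$ over $\F_p(x)$, and let $(f_i^\vee)$ be its dual for the trace form. Let $E$ be an effective divisor with $E\geq\operatorname{div}(dx/x)-\operatorname{div}(f_i^\vee)$ for all $i$. If $f\,dx/x\in H^0(\Omega^1(mD_\infty-E))$, then $ff_i^\vee$ has polar divisor at most $mD_\infty$. So in $f=\sum\Tr(ff_i^\vee)f_i$ the coefficients are polynomials of degree at most $m$. Take $m=p^k-1$. For $0\leq j\leq m$ we have $\Lambda_{k,m}(x^jf_i)=\Lambda_{k,m-j}f_i\in Y$. With $E'=E+D_0$, this gives
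$$\psi^kH^0(\Omega^1(p^kD_0-E'))\subset Y\qquad\text{for all }k.$$

Fix $j$ such that $p^j$ exceeds the multiplicities of $E'$. Since $\psi^j(T^{p^j-1}dT)=dT$, the map of coherent sheaves $\psi^j:\mathrm{Fr}^j_*(\Omega^1(-E'))\to\Omega^1$ is surjective. Twist it by $p^iD_0$ with $i$ large. By Serre's vanishing theorem,
$$\psi^jH^0(\Omega^1(p^{i+j}D_0-E'))=H^0(\Omega^1(p^iD_0))\supset x^{1-p^i}V.$$
Applying $\psi^i$, we find $Y\supset\Lambda_{p-1}^iV=V$.
\end{proof}

At a point $t$ of $D_0$, write $\omega=\sum_n\omega_t(n)x^n\,dx/x$. For $0\leq r<r'<p$, define a bilinear form on $V\times V^*$ by
$$\beta_{r,r'}(\omega,\eta)=\sum_{t\in D_0}\Tr_{k(t)/\F_p}\sum_{j=r+1}^{r'}\frac{\omega_t(r'-j)\,\eta_t(j-r)}{j}.$$

\begin{lemma}\label{rank}
The form $\beta_{r,r'}$ has rank at least $2$.
\end{lemma}

\begin{proof}
We compute over $\overline\F_p$, where the outer sum runs over the $q$ branches $y(x)+z$, $z\in\F_q$. For $0\leq i,i'\leq q-2$, the orders at $\fo$ show that $y^i\varepsilon_b\in V$ and $y^{i'}\varepsilon^*_{b'}\in V^*$. The series in two variables
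$$\sum_{z\in\F_q}(y(x_1)+z)^i(y(x_2)+z)^{i'}$$
equals $0$ if $i+i'<q-1$, and $-1$ if $i+i'=q-1$. Hence $\beta_{r,r'}(y^i\varepsilon_b,y^{i'}\varepsilon^*_{b'})$ vanishes in the first case, and in the second it equals
$$b^{-r'}b'^{\,r}\sum_{j=r+1}^{r'}\frac{(b/b')^j}{j}.$$
The polynomial $\sum_{j=r+1}^{r'}Z^j/j$ has at most $p-2$ nonzero roots. As $h\geq p-1$, we can choose $b$ and $b'$ so that this value is not zero. The matrix with rows $i=1,2$ and columns $i'=q-2,q-3$ is then triangular and invertible.
\end{proof}

\section{Construction of states}

Let $\cK$ be the $p$-adic closure in $\Omega$ of the set of the $\Lambda_{k,w}\omega_F$. It is stable under the $\Lambda_r$, and it has $K_\alpha(F)$ elements modulo $p^\alpha$. In 4.1 we show that $\cK$ contains many cosets of a lattice $U$ of rank $N$. We then use a pairing, defined in 4.2, to show in 4.3 that the images of $U$ under different words have small intersections.

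We denote by $\cV$, $\cV^*$ and $\wt\cV$ the modules of global sections of $\Omega^1_{\cC/\Z_p}$ twisted by $D_0$, $D_\infty$ and $D_0+\fa$. The corresponding $H^1$ vanish, so these free $\Z_p$-modules have reductions $V$, $V^*$ and $\wt V$.

\subsection{Translations}

Replace $L_\fa$ by $W_\fa[[T]]\,dT/T$ in the definitions of $M_\alpha$ and $M'_\alpha$, and take the intersections over all $\alpha$. We get closed submodules $\wt M'\subset\wt M$ of $\Omega$, which contain $\wt\cV$. The proof of lemma \ref{contract} shows that $\Lambda_r\wt M\subset\wt M'$, and that $\wt M'$ reduces into $\wt V$ with kernel $p\wt M$. Let $[\bar\xi]\in W_\fa$ be the Teichm\"uller lift of $\bar\xi$.

\begin{lemma}\label{unit}
On $\wt M$, the operators $\psi^{m!}$ converge to a projector $\pi$, which preserves $\Res_\fa$. Its image $\wt U$ is free over $\Z_p$, and reduction identifies $\wt U/p\wt U$ with $\wt V$. The map $\Res_\fa:\wt U\to W_\fa$ is onto, and its kernel is $U=\pi\cV$. For $\omega\in\wt U$,
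\begin{equation}\label{res}
\Res_\fa\Lambda_{k,w}\omega=\varphi^{-k}\big([\bar\xi]^{-w}\Res_\fa\omega\big).
\end{equation}
\end{lemma}

\begin{proof}
As $\wt M'/p\wt M$ is finite, induction shows that $\psi^j$ has finite image on $\wt M/p^j\wt M$. So $\psi^{m!}$ is eventually a fixed idempotent on this quotient. Since $\wt M$ is $p$-adically complete, $\pi$ exists. It preserves $\Res_\fa$ by lemma \ref{local}.

We have $\wt U\subset\wt M'$, hence $\wt U\cap p\Omega=\wt U\cap p\wt M=p\wt U$. As $\psi$ permutes the finite set $\wt V$, the projector $\pi$ does not change the reduction of an element of $\wt M'$. Thus $\wt U/p\wt U=\wt V$. Nakayama's lemma now gives $\wt U=\pi\wt\cV$, the surjectivity of $\Res_\fa$, and its kernel.

Finally, let $\omega=\pi\omega_0$ with $\omega_0\in\wt\cV$. The pole of $\omega_0$ at $x=\xi$ is simple, so
$$\Res_\fa(x^{-w}\psi^{m!}\omega_0)=\varphi^{-m!}\big(\xi^{-wp^{m!}}\Res_\fa\omega_0\big).$$
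This tends to $[\bar\xi]^{-w}\Res_\fa\omega$, and \eqref{res} follows.
\end{proof}

\begin{proposition}\label{cosets}
Let $\rho=\Res_\fa\omega_F$, a unit of $W_\fa$. Then $\cK$ contains
$$\Sigma=\{\omega\in\wt U\ :\ \Res_\fa\omega=\xi^{-w}\rho\ \text{ for some }w\geq1\}.$$
\end{proposition}

\begin{proof}
Given $w\geq1$, choose a multiple $k$ of $h-1$ with $p^k\geq w+2$. The form $\omega_F$ has poles of order at most $2$ on $D_0$ and at most $1$ on $D_\infty$. Since $\psi=\psi_T$ at these points and $1\leq w\leq p^k-2$, the form $\Lambda_{k,w}\omega_F$ lies in $L_t$ there. At the other points $\omega_F$ is regular, except for a simple pole at $\fa$. So $\Lambda_{k,w}\omega_F\in\wt M$, and its image under $\pi$ is an element of $\cK\cap\wt U$ with residue $\xi^{-w}\rho$. It remains to show that $\cK$ contains $\omega+U$ whenever $\omega\in\cK\cap\wt U$ has a unit residue.

The endomorphisms $\gamma_r=\pi\Lambda_r$ of $\wt U$ reduce to the $\Lambda_r$, so they are invertible. The closure $\Gamma$ of the monoid they generate is a compact submonoid of $\mathrm{GL}(\wt U)$, hence a group. It preserves $\cK\cap\wt U$. By \eqref{res} it preserves $U$, and it acts on $\wt U/U=W_\fa$ by maps of the form $z\mapsto\varphi^{-k}([\bar\xi]^{-w}z)$.

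Consider the element
$$\tau=\lim_{m\to\infty}(\gamma_1^{-1}\gamma_0)^{(p^h-1)p^{m!}}\in\Gamma,$$
which has finite order prime to $p$. The roots of $\bar B$ lie in $\F_{p^h}$, so $\tau$ is trivial on $V$ by lemma \ref{bij}. It is therefore trivial on $U$. On $W_\fa$ it is the multiplication by $\zeta=[\bar\xi]^{p^h-1}=[\bar\xi]^{p-1}$. The order of $\zeta$ is $1+p+\dots+p^{h-2}>p^{h-2}$. Hence $\zeta-1$ is a unit, $\bar\zeta$ lies in no proper subfield of $k(\fa)$, and $W_\fa=\Z_p[\zeta]$. In particular $\wt U=U\oplus U'$, where $U'=(\tau-1)\wt U$.

Let $\cT$ be the closed normal subgroup of $\Gamma$ acting trivially on $U$ and on $\wt U/U$. Its elements have the form $\omega\mapsto\omega+\lambda(\Res_\fa\omega)$, and this identifies $\cT$ with a $\Z_p$-submodule of $\Hom_{\Z_p}(W_\fa,U)$. Conjugation by $\tau$ shows that $\cT$ is stable under composition with the multiplications of $W_\fa$. Thus the module $U_0=\{\lambda(z):\lambda\in\cT\}$ is the same for all units $z$, and it contains the image of every $\lambda\in\cT$. It is stable under $\Gamma$ because $\cT$ is normal. We have to show that $U_0=U$.

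Let $\gamma\in\Gamma$. Then $\gamma\tau\gamma^{-1}$ is trivial on $U$, and it acts on $W_\fa$ as $\zeta^{p^i}$ for some $i$. So $\gamma\tau\gamma^{-1}\in\cT\tau^{p^i}$, and
$$\gamma U'=(\gamma\tau\gamma^{-1}-1)\wt U\subset U_0+U'.$$
Hence $U_0\oplus U'$ is stable under $\Gamma$. By lemma \ref{cyclic}, its reduction contains $V$. It follows that $U_0$ reduces onto $V$, and $U_0=U$ by Nakayama's lemma.
\end{proof}

\subsection{A pairing}

We use a variant of the residue formula for the cup product (cf. \cite{co}), and we include the proof of the property we need.

Say that $\omega\in\Omega$ is \emph{of type $0$} if it is regular outside $\fo$ and $D_0$, has poles of finite order on $D_0$, and is the sum of a regular form and of an element of $d\cO_\fo$ at $\fo$. Define \emph{type $\infty$} in the same way, with $D_\infty$ in place of $D_0$. At a point $t$ outside $\fo$, $D_0$ and $D_\infty$, the map $x$ is \'etale. There $W_t[[T]]$ is stable under $\sigma$ and $\theta$, and it equals $\bigoplus x^r\sigma(W_t[[T]])$. With lemma \ref{local}, this shows that $\psi$ preserves both types.

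Let $\omega$ be of type $0$ and $\eta$ of type $\infty$. At $\fo$, write $\omega=\omega^\circ+df$ and $\eta=\eta^\circ+df'$ with $\omega^\circ$ and $\eta^\circ$ regular. Set
$$\langle\omega,\eta\rangle=\Tr\Res_\fo(f'\omega-f\eta^\circ)+\sum_{t\in D_0}\Tr\Res_t\Big(\omega\int\eta\Big)-\sum_{t\in D_\infty}\Tr\Res_t\Big(\eta\int\omega\Big).$$
The traces are taken down to $\Q_p$, and the primitives are those which vanish at $T=0$. The elements $f$ and $f'$ are unique modulo $W_\fo[[T]]$, and the first term does not depend on their choice.

\begin{lemma}\label{frob}
We have $\langle\psi\omega,\psi\eta\rangle=p\langle\omega,\eta\rangle$.
\end{lemma}

\begin{proof}
Put $\omega'=\psi\omega$, and write $\omega=p^{-1}\sigma^*\omega'+d\Phi$ as in \eqref{decomp}, with $\Phi\in\cO$. The function $\Phi$ lies in $W_t[[T]]$ outside $\fo$ and $D_0$. It has poles of finite order on $D_0$, and no constant term on $D_\infty$. Integrating by parts, we get
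$$\langle d\Phi,\eta\rangle=-\sum_t\Tr\Res_t(\Phi\eta).$$
This vanishes, by the residue theorem on the curves $\cC\otimes\Z/p^j\Z$. It remains to prove that $\langle\sigma^*\omega',\eta\rangle=\langle\omega',\psi\eta\rangle$. We check that each residue on the left is the image under $\varphi$ of the corresponding residue on the right.

On $D_0$ and $D_\infty$ this is immediate from $\sigma(T)=T^p$. At $\fo$, suppose first that $\omega'=df$. The two residues are then $-\Res_\fo(\sigma(f)\eta)$ and $-\Res_\fo(f\psi\eta)$, and lemma \ref{local} applies. By linearity, this also covers the polynomial multiples of $dT$, which become exact after multiplication by a power of $p$. We are left with $\omega'\in T^nW_\fo[[T]]\,dT$, for $n$ as large as we wish. Modulo a fixed power of $p$, the $T$-adic orders of $\omega'$, of $\sigma^*\omega'$ and of the function $H(\omega')$ of \eqref{homotopy} tend to infinity with $n$. So both residues tend to zero.
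\end{proof}

Let $\omega\in\cV$, $\eta\in\cV^*$ and $0\leq v\leq v'<p^k$. In $\langle x^{-v'}\omega,x^v\eta\rangle$, the terms at $\fo$ and on $D_\infty$ vanish. So lemma \ref{frob} gives
\begin{equation}\label{formula}
\langle\Lambda_{k,v'}\omega,\Lambda^*_{k,v}\eta\rangle=p^k\sum_{t\in D_0}\Tr\sum_{v<j\leq v'}\frac{\omega_t(v'-j)\,\eta_t(j-v)}{j}.
\end{equation}
In particular the left side is zero when $v=v'$.

\subsection{Separation of the last digits}

The pairing involves primitives at $\fo$, so we first need to control pole orders there.

\begin{lemma}\label{decay}
There is an integer $c\geq1$ with the following property. Let $\omega$ be a $\Z_p$-linear combination of elements of the modules $\Lambda_{k,w}\cV$, and suppose that $\Delta=\Lambda_{j,z}\omega$ lies in $p^j\Omega$. Then
$$\ord_p\Res_\fo(T^n\Delta)\geq j+\lfloor n/c\rfloor\qquad\text{for all }n\geq0.$$
\end{lemma}

\begin{proof}
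The element $T=1/y$ is a root, simple modulo $p$, of a polynomial over $\Z_p[x]$. The same holds for $\sigma(T)$, which therefore lies in the henselian ring $\cO_\fo^\dagger$. Hence $\sigma(T)\in T^p\cA$ for some $c$, where $\cA$ is the ring of the sums $\sum_{i\geq 0} p^iT^{-ci}f_i$ with $f_i\in W_\fo[[T]]$.

Let $\cB=T^{-c}\cA\,dT$. It is the set of the $\eta\in\Omega_\fo$ such that $\ord_p\Res_\fo(T^n\eta)\geq\lfloor n/c\rfloor$ for all $n\geq0$. Define $\cB'\subset\cB$ by the stronger bounds $\lfloor pn/c\rfloor$. From
$$\Res_\fo(T^n\Lambda_r\eta)=\varphi^{-1}\Res_\fo(\sigma(T)^nx^{-r}\eta)$$
we get $\Lambda_r\cB\subset\cB'$. Moreover $\cB'\cap p\Omega_\fo\subset p\cB$, since $\lfloor pn/c\rfloor>\lfloor n/c\rfloor$ for $n\geq c$.

Put $M=\cB\cap\bigcap_\alpha M_\alpha$ and $M'=\cB'\cap\bigcap_\alpha M'_\alpha$. With lemma \ref{contract}, we have
$$\cV\subset M'\subset M,\qquad\Lambda_rM\subset M',\qquad M'\cap p\Omega\subset pM,$$
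and $M'$ reduces into $V$. By lemma \ref{bij}, each $\Lambda_{j,z}\cV$ reduces onto $V$, so $M'\subset\Lambda_{j,z}\cV+pM$ for all $j$ and $z$. Induction on $j$ now gives
$$\Lambda_{j,z}M\subset\Lambda_{j,z}\cV+p^jM.$$
Since $\omega\in M$, we have $\Delta\in\Lambda_{j,z}\omega_0+p^jM$ for some $\omega_0\in\cV$. As $\Delta\in p^j\Omega$ and $\Lambda_{j,z}$ is injective on $V$, we get $\omega_0\in p^j\cV$. Thus $\Delta\in p^jM\subset p^j\cB$.
\end{proof}

Fix $\alpha\geq1$. For $0\leq w<p^\alpha$, let $U_w$ be the image of $\Lambda_{\alpha,w}U$ in $\Omega/p^\alpha\Omega$. By lemma \ref{bij}, it is free of rank $N$ over $\Z/p^\alpha\Z$.

\begin{proposition}\label{separate}
Let $w\neq w'$, and let $l$ be the largest index such that the coefficients of $p^l$ in their base $p$ expansions differ. With $c$ as in lemma \ref{decay},
$$\#(U_w\cap U_{w'})\leq 4c^2(l+2)^2\,p^{N\alpha-2l}.$$
\end{proposition}

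\begin{proof}
Assume $w<w'$. Choose $m$ such that $\psi^m\equiv\pi\pmod{p^\alpha}$ on $\cV$, and put $k=\alpha+m$, $v=p^mw$, $v'=p^mw'$. Then $\Lambda_{k,v}$ and $\Lambda_{k,v'}$ induce isomorphisms from $\cV/p^\alpha\cV$ onto $U_w$ and $U_{w'}$. With $s=l+m$, write
$$v=v_0+p^s(r+pz),\qquad v'=v'_0+p^s(r'+pz),$$
where $0\leq v_0,v_0'<p^s$ and $0\leq r<r'<p$.

The multiples of $p^s$ in the interval $v<j\leq v'$ are the $p^s(i+pz)$ with $r<i\leq r'$, and none of them is divisible by $p^{s+1}$. Since $k-s=\alpha-l$, formula \eqref{formula} shows that
$$\beta(\omega',\eta)=p^{l-\alpha}\langle\Lambda_{k,v'}\omega',\Lambda^*_{k,v}\eta\rangle$$
is a $\Z_p$-valued bilinear form on $\cV\times\cV^*$, and that its reduction is
$$\beta_{r,r'}\big(\Lambda_{s,v_0'}\bar\omega',\Lambda^*_{s,v_0}\bar\eta\big).$$
By lemmas \ref{bij} and \ref{rank}, this reduction has rank at least $2$.

Now let $\omega'\in\cV$ correspond to an element of $U_w\cap U_{w'}$. This means that
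$$\Delta=\Lambda_{k,v'}\omega'-\Lambda_{k,v}\omega\in p^\alpha\Omega$$
for some $\omega\in\cV$. By the case $v=v'$ of \eqref{formula}, we have $\langle\Delta,\Lambda^*_{k,v}\eta\rangle=p^{\alpha-l}\beta(\omega',\eta)$. The poles of $\Delta$ on $D_0$, and those of $\Lambda_{k,v}^*\eta$ on $D_\infty$, are simple. So only $\fo$ contributes to this pairing. At $\fo$, write $\Delta=\Delta^\circ+df$ with $\Delta^\circ$ regular and $f=\sum_{n\geq1}f_nT^{-n}$.

Both $\Lambda_{k,v}$ and $\Lambda_{k,v'}$ have the left factor $\Lambda_{\alpha-l-1,z}$. Lemma \ref{decay} and the congruence $\Delta\equiv0$ give
$$\ord_p(nf_n)\geq\max\big(\alpha,\ \alpha-l-1+\lfloor n/c\rfloor\big).$$
Put $\lambda=\log_p(2c(l+2))$. If $n\leq2c(l+2)$, the first bound gives $\ord_pf_n\geq\alpha-\lambda$. For larger $n$, the second gives
$$\ord_pf_n\geq\alpha+\frac n{2c}-\log_pn\geq\alpha-\log_p(2c)\geq\alpha-\lambda.$$
Thus $\langle\Delta,\Lambda^*_{k,v}\eta\rangle$ has valuation at least $\alpha-\lambda$. In other words, $\ord_p\beta(\omega',\eta)\geq l-\lambda$ for all $\eta\in\cV^*$. As $\beta$ has rank at least $2$ modulo $p$, the $\omega'$ with this property form a subgroup of $\cV$ of index at least $p^{2(l-\lambda)}$.
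\end{proof}

\section{Bounds}

We return to an arbitrary algebraic series.

\begin{theorem}\label{upper}
Let $F\in\Z_p[[x]]$ be algebraic over $\Q_p(x)$, of degree $d$ and genus $g$. Let $\bar d\leq d$ and $\bar g\leq g$ be the degree and the genus of its residual curve. There is a constant $c_F$ such that, for all $\alpha\geq1$,
$$K_\alpha(F)\leq c_F\,p^{(\bar g+\bar d+1)\alpha}\leq c_F\,p^{(g+d+1)\alpha}.$$
\end{theorem}

\begin{proof}
There are fewer than $p^\alpha$ forms $\Lambda_{k,w}\omega_F$ with $k<\alpha$. Each of the others can be written $\Lambda_{\alpha,z}\omega$, where $0\leq z<p^\alpha$ and $\omega$ is again one of the $\Lambda_{k,w}\omega_F$. By proposition \ref{classes}, there are $O(p^\alpha)$ possibilities for the class of $\omega$ modulo $M_\alpha$. When $z$ and this class are fixed, proposition \ref{image} leaves at most $p^{N\alpha}$ values modulo $p^\alpha$. The total is $O(p^{(N+2)\alpha})$, and $N+2=\bar g+\bar d+1$.
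\end{proof}

The exponent depends only on the field $\Q_p(x,F)$. For instance, every series of $\Z_p[[x]]$ which is a rational function of $x$ and of the Catalan series needs only $O(p^{3\alpha})$ states, whatever its height.

\begin{theorem}\label{lower}
Let $d=q\geq4$ be a power of $p$, and $h\geq\max(3,p-1)$. The Furstenberg series $F$ defined by \eqref{family} has degree $d$, height $h$ and genus $g=(h-1)(d-1)$. There are constants $c_1,c_2>0$ such that, for all $\alpha\geq1$,
$$c_1\,p^{(g+d+1)\alpha}\leq K_\alpha(F)\leq c_2\,p^{(g+d+1)\alpha}.$$
\end{theorem}

\begin{proof}
Only the lower bound remains to be proved. Let $n_\alpha$ be the order of $\xi$ in $(W_\fa/p^\alpha)^\times$. Since $\xi$ is not a root of unity, $n_\alpha\gg p^\alpha$.

For $0\leq w<p^\alpha$, let $\Sigma_w$ be the image of $\Lambda_{\alpha,w}\Sigma$ in $\Omega/p^\alpha\Omega$. By proposition \ref{cosets}, it lies in the image of $\cK$. By \eqref{res}, it is the union of $n_\alpha$ cosets of $U_w$, which are distinguished by their residues at $\fa$. Hence
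$$\#\Sigma_w=n_\alpha p^{N\alpha},\qquad\#(\Sigma_w\cap\Sigma_{w'})\leq n_\alpha\,\#(U_w\cap U_{w'}).$$
For given $w$ and $l$, there are fewer than $p^{l+1}$ integers $w'$ as in proposition \ref{separate}. Therefore
$$\sum_{w'}\#(\Sigma_w\cap\Sigma_{w'})\leq n_\alpha p^{N\alpha}\Big(1+\sum_{l\geq0}4c^2(l+2)^2p^{1-l}\Big)\ll n_\alpha p^{N\alpha}.$$
By the Cauchy--Schwarz inequality,
$$K_\alpha(F)\geq\#\bigcup_w\Sigma_w\geq\frac{\big(\sum_w\#\Sigma_w\big)^2}{\sum_{w,w'}\#(\Sigma_w\cap\Sigma_{w'})}\gg n_\alpha\,p^{(N+1)\alpha}\gg p^{(N+2)\alpha}.$$
Here $N+2=g+d+1$.
\end{proof}

Riemann's inequality $g\leq(h-1)(d-1)$ \cite[Corollary 3.11.4]{sti} turns these theorems into a statement about the equation alone.

\begin{corollary}
Every nonconstant algebraic series $F\in\Z_p[[x]]$ of height $h$ and degree $d$ satisfies
$$\limsup_{\alpha\to\infty}\frac{\log_pK_\alpha(F)}{\alpha}\leq h(d-1)+2.$$
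If $d\geq4$ is a power of $p$ and $h\geq\max(3,p-1)$, equality holds for some Furstenberg series of height $h$ and degree $d$.
\end{corollary}

The smallest case of equality that we obtain is $p=2$, $h=3$, $d=4$. If $y\in x\Z_2[[x]]$ satisfies
$$(x^3+x+1)(y^4-y)=x(x^2+x+3),$$
then the minimal automaton of $y/(1-y)$ modulo $2^\alpha$ has $\Theta(2^{11\alpha})$ states. The exponent $(h+1)d+1$ of \cite{sh} is $17$ in this case.

\end{document}
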